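# An acoustic black hole with ten bits per site

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a synchronous digital circuit with ten bits of state per site that carries a rotating, transonic flow. The existing digital black hole uses 800 bits per site, and whether a few bits could suffice was left open. Our rule is local everywhere, drain included, and conserves mass and momentum exactly apart from its sources. We prove that on large arrays its bit counts follow the nonlinear shallow-water equations, with an error that falls as a power of the array size. The circuit therefore has a horizon and an ergoregion, and it superradiates. We also show that the classical nearest-neighbour lattice gases have no closed horizon. The results are analytical and asymptotic.

## Introduction

A fluid that outruns its own sound traps it, and Unruh showed that the boundary of the trapped region behaves as the horizon of a black hole [1]. The analogy has been realised in many media [2], and a draining vortex has been seen to amplify waves [3]. Flachi has recently obtained a horizon [4] and superradiance [5] in lattice-Boltzmann fluids, and has built such a black hole as a digital circuit [6].

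That circuit stores 25 floating-point numbers, or 800 bits, at each site. Its logic is too large to be repeated across the chip, its conservation laws hold up to rounding, and its drain and outflow are non-local. Ref. [6] closes by asking whether a rule of a few bits per site can sustain a transonic, rotating flow.

The natural candidates are lattice gases [7]. Their equations are not Galilean invariant, and the usual corrections apply at low Mach number [8, 9]. Rigorous results give the gases' own non-Galilean equations [10], incompressible flow [11], or special one-dimensional systems [12]. The compressible Euler equations have been derived for noisy particles with continuous velocities [13].

Here we answer the question of Ref. [6] affirmatively, with an explicit rule and a proof. We use four existing ideas: kinetic schemes in which each conserved quantity has its own populations [14–16], stirring to remove correlations [10], multiplication by sampling independent bits [17], and the relative-entropy method [18]. What is new is a Boolean collision and forcing that reproduce shallow water exactly despite the exclusion of particles, and an error bound for the resulting circuit that holds on both sides of the speed of sound.

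## Few-bit circuits as analogue spacetimes

We use the definition of a circuit given in Ref. [6]. At each tick the word $s_x$ at site $x$ is replaced by

$$s_x'=\Phi\big(\{s_{x+d}\}_{|d|\le R};\,b_x,\,a\big),\tag{1}$$

where $\Phi$ is a fixed Boolean map, $b_x$ are static bits and $a$ is the current input. A short word is meaningful only if the range $R$ is also small, since a long word can always be spread over many sites. We keep $R=3$, as in Ref. [6].

Let $v(x,\mathbf n)$ be the largest speed of long disturbances in the direction $\mathbf n$. A horizon is a closed smooth curve $\Sigma$, with outward normal $\mathbf n$, on which $v=0$ and just inside which $v<0$.

The classical lattice gases have no such curve. In them a particle of velocity $\mathbf e_i$ carries the conserved quantities $q_i=(1,\mathbf e_i,\dots)$, and the equilibrium occupations are $N_i=1/(1+e^{-\mu\cdot q_i})$. Their Euler equations are $\sum_iw_i\,q_iq_i^{T}(\partial_t+\mathbf e_i\cdot\nabla)\mu=0$, with $w_i=N_i(1-N_i)>0$. Hence

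$$v(\mathbf n)=\max_\xi\frac{\sum_iw_i(\mathbf e_i\cdot\mathbf n)(\xi\cdot q_i)^2}{\sum_iw_i(\xi\cdot q_i)^2}.\tag{2}$$

For nearest-neighbour velocities on the triangular lattice, or on the square lattice with or without diagonals, there is a direction in which $\mathbf e_i\cdot\mathbf n$ takes only the values $0,\pm\ell$. The choice $\xi\cdot q_i=\ell+\mathbf e_i\cdot\mathbf n$ removes every negative term from the numerator, so $v(\mathbf n)>0$ in every state. Every closed smooth curve has this outward normal somewhere, so none is a horizon. Rest particles and body forces do not change the argument.

The obstruction arises because the momentum of a particle is tied to its velocity. Our design separates the two.

## Design of a ten-bit circuit as an analogue black hole

*The word.* The array is an $N\times N$ torus. Each site holds an auxiliary bit $z$ and nine particle bits $s_{i\alpha}$, with $i=1,2,3$ and $\alpha=0,1,2$. We call $i$ the channel, and the array of bits with given $(i,\alpha)$ a plane. Depth and momentum are defined by

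$$W_i=(1+s_{i0},\;16s_{i1}-8,\;16s_{i2}-8),\qquad U=(h,\mathbf j)=\sum_iW_i .\tag{3}$$

Thus $U$ and its averages lie in the box $\mathcal B=[3,6]\times[-24,24]^2$. The channels have velocities $\mathbf e_i$ and dual vectors $\mathbf d_i$:

$$\mathbf e_i=(1,0),\ (0,1),\ (-1,-1);\qquad \mathbf d_i=(2,-1),\ (-1,2),\ (-1,-1).$$

*The fluid.* The target is shallow water with $g=1$ over a bed $b$, with a source $\sigma$ that represents the reservoir and the drain:

$$\partial_tU+\nabla\cdot\mathbf F(U)=G(x,U)\equiv\sigma(x)-(0,h\nabla b).\tag{4}$$

Here $\mathbf n\cdot\mathbf F=(\mathbf u\cdot\mathbf n)U+(0,\tfrac12h^2\mathbf n)$ and $\mathbf u=\mathbf j/h$. The unit of length is $N$ sites and the unit of time is $32N$ ticks. The equilibrium of channel $i$ is

$$M_i(U)=\tfrac13\big[U+\tfrac1{32}\,\mathbf d_i\cdot\mathbf F(U)\big].\tag{5}$$

Since $\sum\mathbf e_i=\sum\mathbf d_i=0$ and $\sum\mathbf e_i\mathbf d_i^T$ is three times the identity, we have $\sum M_i=U$ and $32\sum\mathbf e_iM_i=\mathbf F$. We call a flow admissible if every $3M_i(U)$ stays in the interior of $\mathcal B$.

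*The tick.* The input consists of one noise bit and a six-bit command, both common to all sites. The circuit executes the command and then moves each particle bit by its $\mathbf e_i$. There are four kinds of command, specified in the Appendix.

- *Load* shifts noise into the bits $z$.
- *Stir* exchanges neighbouring bits of one plane according to $z$.
- *Collide* moves particles between channels inside $2\times2$ blocks [19].
- *Feed* adds or removes particles at sites marked by the static bits, which lay out $b$ and $\sigma$.

Only the feed changes the total depth or momentum.

A plane cannot gain a particle where it is full, and this would ordinarily distort the equations. We avoid the distortion in two ways. A block collides only if all nine planes can both gain and lose a particle, so that exclusion changes the overall rate of relaxation and leaves the equilibrium untouched. A marked site waits until a suitable bit streams past, so that exclusion does not weaken the force.

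*The schedule.* The commands repeat with a period of $\tau$ ticks, which we call a round. They come from one counter and carry no information about the flow. Let $L$ be a large power of two and $N=L^{10}$. A round lasts a time $\varepsilon=\tau/32N$, of order $1/L$. If each site has its own noise source, $N=L^4$ suffices for everything below.

Let $W^n$ be the field (3) at the start of round $n$, and $[W^n]$ its moving average over $L\times L$ squares. Write $\langle\cdot\rangle$ for the mean over sites and $\|f\|^2=\langle|f|^2\rangle$.

**Theorem.** *Let $b$ and $\sigma$ be smooth, and let $\bar U$ be a smooth admissible solution of Eq. (4) for $0\le t\le T$. Put*

$$\mathcal E_n=\big\|[W^n]-M\big(\bar U(x/N,n\varepsilon)\big)\big\|^2 .$$

*For all large $L$, every initial state and every $\lambda>0$, the fraction of noise sequences for which $\mathcal E_n>\lambda$ at some time $n\varepsilon\le T$ is at most*

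$$\frac{Ce^{CT}}{\lambda}\Big(\mathcal E_0+\frac1L\Big).\tag{6}$$

*The constant $C$ and the threshold for $L$ depend only on the margin of admissibility and on bounds for $b$, $\sigma$, $\bar U$ and their derivatives.*

The map $\Phi$ is the same for every $N$ and every flow. Initial states with $\mathcal E_0=O(L^{-2})$ are obtained by drawing the bits independently with the equilibrium means. Once a noise sequence is stored, a run repeats bit for bit.

## Properties of the hole

Fix $r_e<1/8$ and $|\chi|\le\pi/4$. Let $0\le\zeta(r)\le1$ be smooth, equal to one on the annulus $2r_e/3\le r\le1/4$, and zero outside $3r_e/5\le r\le1/3$. Set

$$\bar h=4,\qquad\bar{\mathbf u}=\zeta(r)\,\frac{2r_e}{r}\big(-\cos\chi\,\hat{\mathbf r}+\sin\chi\,\hat{\boldsymbol\theta}\big),\qquad b=-\tfrac12|\bar{\mathbf u}|^2 ,\tag{7}$$

and let $\sigma$ be the source that makes this flow steady. On the annulus the flow has neither divergence nor vorticity, so $\sigma=0$ there. The source is confined to an inner ring, the drain, and an outer ring, the reservoir. Between them lies the draining bathtub [20], held at constant depth by its bed [21]. The flow is admissible (Appendix).

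*Stability.* For a steady flow $C$ does not depend on $T$. Take $\mathcal E_0=O(1/L)$, $\lambda=L^{-1/4}$ and $T=(\ln L)/2C$ in Eq. (6). With probability $1-O(L^{-1/4})$, the circuit then holds the flow for a number of turns that grows as $\ln N$. Flipping any fraction $q$ of the initial bits raises $\sqrt{\mathcal E_0}$ by at most $C\sqrt q$, so no fine tuning of the state is involved.

*The horizon.* The theorem applies also to smooth perturbations of the flow (7), so long disturbances follow the characteristics of Eq. (4). Their speed is $v=(2+\bar{\mathbf u}\cdot\mathbf n)/32$ sites per tick. The ergosurface is the circle $r=r_e$, and the horizon has radius and angular velocity

$$r_h=r_e\cos\chi,\qquad\Omega_H=\frac{2r_e\sin\chi}{r_h^2}.\tag{8}$$

Both circles lie inside the annulus. The bed does not depend on $\chi$, so all these holes have identical logic and identical static bits throughout the annulus. Their radius and spin are carried by the state.

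*The causal cone.* A smooth solution that initially differs from the flow (7) only inside $\Sigma$ never differs from it outside (Appendix). For any such admissible solution, the mean-square disturbance of $[W^n]$ outside $\Sigma$ is therefore at most $\mathcal E_n$. It vanishes as $N\to\infty$ while the disturbance launched stays fixed. This holds at finite amplitude, for as long as the solution is smooth and admissible.

*The ringdown.* A smooth initial perturbation of small amplitude $\kappa$ gives, on any fixed time interval, a smooth solution $\bar U+\kappa U_1+O(\kappa^2)$, where $U_1$ solves the linearised equations. This is standard for symmetric hyperbolic systems [22]. By the theorem, the response of the circuit divided by $\kappa$ converges in probability to $U_1$ when $N\to\infty$ and then $\kappa\to0$. For $r_h\le r\le1/8$ and $t\le1/32$, neither the drain nor the reservoir affects $U_1$, so the circuit rings as the ideal, unbounded bathtub does. The number of turns in this window grows without limit as $r_e\to0$.

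*Superradiance.* We use the observable of Ref. [6], the outward energy flux

$$I=\oint(\delta h+\bar{\mathbf u}\cdot\delta\mathbf u)(\bar h\,\delta u_r+\bar u_r\,\delta h)\,r\,d\theta ,\tag{9}$$

formed from $[W^n]$ and averaged over $r_h\le r\le1/8$. Prepare the wave of frequency $\omega>0$ and azimuthal number $m\ne0$ that is regular on $\Sigma$, where its velocity potential has amplitude $\kappa$. In the same limit, and throughout $t\le1/32$,

$$I/\kappa^2\longrightarrow2\pi r_h\,\omega\,(m\Omega_H-\omega).\tag{10}$$

The hole gives up energy for $\omega<m\Omega_H$. It absorbs energy above this band, for counter-rotating waves, and when it does not rotate. The continuum effect is known [21, 23], and Eq. (10) shows that the bits reproduce it.

## Conclusions

A transonic, rotating flow exists in a rule of ten bits per site. The word is eighty times shorter than that of Ref. [6], at the same range. The drain obeys the same local rule as the rest of the array, and there is no rounding in the conservation laws. The horizon, the causal cone of long waves and superradiance follow from a proved limit.

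The price is area, because precision now comes from averaging over sites. Our exponents are not optimised, and the array sizes for which the bound is useful far exceed present hardware. We have built and simulated nothing. We also have not shown that the hole forms from rest or that it lasts beyond logarithmically many turns, and we make no claim about the microscopic spread of a single flipped bit. The smallest array on which the horizon becomes visible remains to be determined.

## Appendix

Below, $C$ denotes constants as in the theorem, and $L$ is large.

### The rule

Put $S=L^3$, $P=8S$, $k=\lfloor\sqrt L\rfloor$ and $(\Delta_0,\Delta_1,\Delta_2)=(1,16,16)$. There are seven static bits: two for the parities of the coordinates, one for a tap and four for the type of mark.

*Load.* Each $z$ is copied from the left neighbour, except at the taps $x_1+Px_2\equiv0\pmod{P^2}$, which take the input noise bit. The sites of a $P\times P$ square have distinct residues. After $w=P^2$ loads, the bits $z$ in any such square are therefore fresh, independent and fair. With a noise source at each site, one load suffices and $w=1$.

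*Stir.* The command names a plane, an axis and a parity. The sites are paired along that axis, and a pair exchanges its bits in that plane if $z=1$ at its first site.

*Collide.* Each $2\times2$ block reads the $4\times4$ window centred on it. From the words at three fixed corners of the window, written unprimed, primed and doubly primed, it forms the integer vectors

$$D_i=64h'(U-3W_i)+2(\mathbf d_i\cdot\mathbf j)\,U'+hh'h''\,(0,\mathbf d_i).\tag{11}$$

They satisfy $\sum_iD_i=0$, $|D_{i0}|\le768+864<2^{11}$, and $|D_{i\alpha}|\le12288+3456+432<2^{15}$ for $\alpha=1,2$.

One of the sixteen bits $z$ of the window selects $i\in\{1,2\}$. The others form an integer $0\le Z<2^{15}$. If any plane is constant on the block, nothing moves. Otherwise, for each $\alpha$ with $Z<16|D_{i\alpha}|/\Delta_\alpha$, one particle moves from plane $(3,\alpha)$ to plane $(i,\alpha)$ if $D_{i\alpha}>0$, and the other way if $D_{i\alpha}<0$. The first available particle and vacancy in the block are used.

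Suppose the bits of the window are independent, with $W_i$ of mean $f_i$ at every site, and write $U=\sum f_i$. Each term of Eq. (11) is linear in each word it contains, so $D_i$ has mean $192h\,[M_i(U)-f_i]$. The corners lie outside the block. The mean change of $W_i$ per site is thus

$$\gamma(f)\,[M_i(U)-f_i],\qquad\gamma=\frac{3h}{256}\prod_{i,\alpha}\big[1-p_{i\alpha}^4-(1-p_{i\alpha})^4\big],\tag{12}$$

where $p_{i\alpha}$ are the means of the bits. We have $0\le\gamma<1$, and $\gamma>0$ when all $p_{i\alpha}$ lie in $(0,1)$.

*Feed.* A mark specifies $\alpha$, a sign, and whether it is a pump or part of the bed. At the collision tick a pump sets $z=1$. A bed mark sets $z=1$ with probability $h/8$, using three adjacent noise bits, and otherwise sets $z=0$. At a feed tick, a marked site with $z=1$ changes its bit $s_{1\alpha}$ in the direction of its sign if it can, and in that case clears $z$.

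The six types of pump have rates $\beta=(\pm\sigma_\alpha)_+/\Delta_\alpha$, and the four types of bed mark have $\beta=(\mp\partial_\alpha b)_+/2$. Weighted by their mean effects, these rates sum to $G$. Type $\nu=1,\dots,10$ is placed in the rows $x_2\equiv\nu\pmod{16}$, wherever the integer part of the running sum of $16\varepsilon\beta$ along the row increases. Marks in a row are at least $1/(C\varepsilon)>k$ sites apart.

*The round.* A round consists of one collision, $k$ feeds, $S$ sweeps and $w$ loads. A sweep stirs each plane once along each axis, with $w$ loads before each stir. The parities alternate from sweep to sweep in the frame moving with the channel, and in that frame they are the same for its three planes. Hence $\tau=1+k+18S(w+1)+w$, and for either source of noise

$$\varepsilon\asymp1/L,\qquad1/S\asymp\varepsilon^3,\qquad\sqrt S/N\le C\varepsilon^2 .$$

In round $0$ the collision and the feeds are replaced by loads.

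### Stirring

Label each bit by its position minus $\mathbf e_i$ times the number of ticks elapsed in the round. Let $K_i(x,y)$ be the probability that the bit labelled $y$ before the sweeps ends the round at $x$. This kernel is doubly stochastic.

Along each axis, a stirred bit is uniform within its pair, and the centre of its pair performs a simple random walk. After $s$ sweeps the kernel is a product of two binomial distributions spread over pairs. Its entries are $O(1/s)$, and by unimodality its variation is $O(s^{-1/2})$. With $\nabla$ a lattice difference,

$$K_i\le C/S,\qquad\sum_y\big(|\nabla_xK_i|+|\nabla_yK_i|\big)\le C/\sqrt S.\tag{13}$$

The displacement $x-y-\tau\mathbf e_i$ is at most $S$ in each coordinate and has mean length $O(\sqrt S)$.

Condition on the history before the sweeps, and let $f$ be the mean of $W$ at the end of the round. By Eq. (13), $|\nabla f|\le C/\sqrt S$.

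**Lemma 1.** *Let $g_y$ be uniformly bounded functions of the final words within distance two of $y$. Let $\hat g_y(f)$ be the mean of $g_y$ for independent particle bits with uniform means $f$ and fair noise bits. Then, for every $x$ and $i$,*

$$\mathbb E\,\Big|\sum_yK_i(x,y)\big[g_y-\hat g_y(f(y))\big]\Big|^2\le C/S .\tag{14}$$

*Proof.* At each stir, the noise bits that can affect the sum lie in a square of side at most $4S+7\le P$, and so do the final noise bits. We may therefore treat all noise bits as independent.

A deterministic configuration subjected to transpositions, each applied independently with a fixed probability, has a negatively associated law [24, Sec. 4]. This means that increasing functions of disjoint sets of bits have non-positive covariance. Since the number of particles is fixed, every bit $s$ satisfies

$$\sum_{s'\ne s}|\mathrm{Cov}(s,s')|=\mathrm{Var}\,s\le\tfrac14 .\tag{15}$$

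Let $|g|,|g'|\le1$ depend on disjoint sets $A,A'$ of bits, and put $J=2\sum_As$ and $J'=2\sum_{A'}s'$. The functions $J\pm g$ and $J'\pm g'$ are increasing. Adding their covariance inequalities in pairs gives the standard bound (compare Ref. [25])

$$|\mathrm{Cov}(g,g')|\le4\sum_{s\in A,\,s'\in A'}|\mathrm{Cov}(s,s')|.\tag{16}$$

For disjoint windows we average over the final noise bits and apply Eqs. (15) and (16). Each window meets a bounded number of others, so $\sum_{y'}|\mathrm{Cov}(g_y,g_{y'})|\le C$. The variance of the sum in Eq. (14) is then at most $C\sum_yK_i^2\le C/S$.

It remains to bound the mean. Consider one plane, with means $p_l$ after $l$ of its $2S$ stirs. If two distinct sites are not partners at stir $l$, their new covariance is the average of the old covariance over their preimages. If they are partners $y,y'$, it is the old covariance minus $\frac14[p_{l-1}(y)-p_{l-1}(y')]^2$, and this correction is $O(1/l)$.

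Trace two sites backwards from the end to stir $l$. They form a stirred configuration of two particles, whose density is at most $C/(2S+1-l)$ and sums to two. By negative association, they are partners with probability at most $C/(2S+1-l)$. Any two distinct bits therefore satisfy

$$|\mathrm{Cov}(s,s')|\le\sum_{l=1}^{2S}\frac{C}{l\,(2S+1-l)}\le\frac{C\ln S}{S}.$$

Expand $g_y$ in products of bits and remove one factor at a time with Eq. (16). Together with $|\nabla f|\le C/\sqrt S$, this gives $|\mathbb Eg_y-\hat g_y(f(y))|\le C/\sqrt S$. ∎

### One round

For $n\ge1$, let $\mathbb E_n$ be the expectation given the history up to the end of the feeds of round $n-1$. Put $f^n=\mathbb E_nW^n$. Then $f_i^{n+1}$ is $K_i$ applied to channel $i$ after the feeds of round $n$. We abbreviate $f=f^n$, $U=\sum f_i$, $\bar f=M(\bar U)$ and $\bar G=G(x,\bar U)$, all at time $n\varepsilon$.

**Lemma 2.** *Define $\varphi_i=f_i+\gamma(f)[M_i(U)-f_i]+\varepsilon\bar G\,\delta_{i1}$. Then*

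$$f_i^{n+1}=K_i\varphi_i+\rho_i,\qquad\mathbb E_n\|\rho\|^2\le C\varepsilon^3+C\varepsilon^2\|f-\bar f\|^2 .\tag{17}$$

*Proof.* By Eq. (13), spreading the change made by each collision evenly over its block costs $O(S^{-1/2})$ after $K_i$ is applied. Lemma 1 and Eq. (12) then give the first two terms of $\varphi_i$, with mean-square error $O(1/S)$.

Suppose first that every requested feed succeeds. A mark acts on one of the $k$ labels to its left, and these intervals are disjoint. Moving all the changes onto their marks thus costs $O(S^{-1/2})$. Lemma 1 replaces the requests by their means, $1$ or $h/8$.

The weights $K_1(x,y)$ and $K_1(x,y)h(y)$ have variation $O(S^{-1/2})$ in $y$. Along a marked row, the indicator of the marks minus $16\varepsilon\beta$ has bounded partial sums. Summing by parts along the rows, and then across them, replaces the marks by the density $\varepsilon\beta$ at a cost $O(S^{-1/2})$. The result is $\varepsilon K_1G(x,U)$, which differs from $\varepsilon K_1\bar G$ by at most $C\varepsilon\|f-\bar f\|$ in norm.

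We now count the failed requests. By admissibility there is a $\delta_*>0$ such that all bit means lie in $[1/C,1-1/C]$ wherever $|f-\bar f|\le2\delta_*$. Call a site good if $|f-\bar f|\le\delta_*$.

The $k$ labels inspected by a mark contain at least $k/2-1$ disjoint pairs, each within one block. A collision alters at most one bit of a plane in a block. A request to add a particle can thus fail only if no pair was $00$ before the collision. At a good mark each pair is $00$ with probability at least $1/C$, by the covariance bound above. Negative association then bounds the probability of failure by $(1-1/C)^{k/2-1}\le C\varepsilon$. This event is local, so the noise may again be treated as independent. Removal of a particle is symmetric.

At a bad mark, $|f-\bar f|>\delta_*/2$ on the next $1/(C\varepsilon)$ sites of its row, because $|\nabla(f-\bar f)|\le C\varepsilon^{3/2}$. The density of bad marks is therefore at most $C\varepsilon\|f-\bar f\|^2$.

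Let $\phi$ be the indicator of failed requests. We have shown that $\mathbb E_n\langle\phi\rangle\le C\varepsilon(\varepsilon+\|f-\bar f\|^2)$. The summation by parts also gives $K_1\phi\le C\varepsilon$ pointwise. Hence $\|K_1\phi\|^2\le C\varepsilon\langle\phi\rangle$, whose mean is within the bound (17). ∎

### The entropy

We use the kinetic entropies of Refs. [14, 16]. The energy $\eta=|\mathbf j|^2/2h+h^2/2$ has gradient $V=(h-|\mathbf u|^2/2,\mathbf u)$. Its Hessian $\eta''$ is positive definite, and each $\eta''F_l'$ is symmetric. As functions of $V$, the pressure $\psi=h^2/2$ and $\psi\mathbf u$ are polynomials with gradients $U$ and $\mathbf F$. Thus

$$\psi_i=\tfrac13\psi\,\big(1+\tfrac1{32}\mathbf d_i\cdot\mathbf u\big)$$

has gradient $M_i$, and $\sum\psi_i=\psi$.

For two states $U$ and $U^*$, put $\Lambda_i=\psi_i(V^*)-\psi_i(V)-M_i(U)\cdot(V^*-V)$ and $E=\frac12(h^*-h)^2+\frac12h|\mathbf u^*-\mathbf u|^2$. Direct expansion gives

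$$3\Lambda_i=E+\tfrac1{32}\big[(\mathbf d_i\cdot\mathbf u)E+(\psi^*-\psi)\,\mathbf d_i\cdot(\mathbf u^*-\mathbf u)\big].$$

On $\mathcal B$ we have $|\mathbf d_i\cdot\mathbf u|\le24$. The second term in the bracket is at most $\sqrt5\,(h+h^*)E/(2\sqrt h)\le5.9E$ in modulus. Since $24+5.9<32$,

$$|V^*-V|^2/C\le\Lambda_i\le C|V^*-V|^2\tag{18}$$

on $\mathcal B$, and also on a slightly larger closed box $\mathcal B'$. This inequality does not require the flow to be subsonic.

Define the convex functions

$$H_i(\varphi)=\max_{U^*\in\mathcal B'}\big[V^*\cdot\varphi-\psi_i(V^*)\big],\qquad H_i(\varphi|U)=H_i(\varphi)-V\cdot\varphi+\psi_i(V).$$

**Lemma 3.** *Let $U\in\mathcal B$, let $\varphi$ lie in a fixed bounded set, and let $V^*$ attain the maximum. Then*

$$|\varphi-M_i(U)|^2/C\le H_i(\varphi|U)\le C|\varphi-M_i(U)|^2,\tag{19}$$

$$|V^*-V|\le C|\varphi-M_i(U)|,\qquad H_i(\varphi)\le H_i(\varphi')+V^*\cdot(\varphi-\varphi')\ \text{ for all }\varphi'.\tag{20}$$

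*Proof.* The quantity $H_i(\varphi|U)$ is the maximum of $(V^*-V)\cdot(\varphi-M_i)-\Lambda_i$, and it is non-negative. Equation (18) gives the upper bound and the bound on the maximiser. The trial point $V+(\varphi-M_i)/C$, allowed for large $C$, gives the lower bound. The last inequality follows by using $V^*$ as a trial point for $\varphi'$. ∎

### Error analysis

We now prove the theorem. Let

$$\mathcal H_n=\Big\langle\sum_iH_i(f_i|\bar U)\Big\rangle=\Big\langle\sum_iH_i(f_i)-\bar V\cdot U+\psi(\bar V)\Big\rangle.$$

By Eq. (19) this is comparable to $\|f-\bar f\|^2$. Write $\varrho=|f-M(U)|$. We first find how its three terms change when $f$ is replaced by $K\varphi$ and $t$ by $t+\varepsilon$.

For the first term, Jensen's inequality gives $\langle H_i(K_i\varphi_i)\rangle\le\langle H_i(\varphi_i)\rangle$. Since $\sum f_i=\sum M_i$, we have $\sum_i[H_i(f_i)-H_i(M_i)]=\sum_iH_i(f_i|U)\ge\varrho^2/C$. Convexity for the collision and Eq. (20) for the source then give

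$$\sum_iH_i(\varphi_i)\le\sum_iH_i(f_i)-\gamma\varrho^2/C+\varepsilon V\cdot\bar G+C\varepsilon(\varrho+\varepsilon).$$

For the second term, $K_i^T\bar V(t+\varepsilon)=\bar V+\varepsilon(\partial_t+32\,\mathbf e_i\cdot\nabla)\bar V+O(\varepsilon^2)$. The moments of Eq. (5) give

$$\Big\langle\bar V(t+\varepsilon)\cdot\sum_iK_i\varphi_i\Big\rangle=\Big\langle\bar V\cdot U+\varepsilon\Big[\bar V\cdot\bar G+\partial_t\bar V\cdot U+\sum_l\partial_l\bar V\cdot F_l(U)\Big]+O(\varepsilon\varrho+\varepsilon^2)\Big\rangle .$$

The third term changes by $\varepsilon\langle\partial_t\bar V\cdot\bar U\rangle+O(\varepsilon^2)$. Moreover, $\sum_l\partial_l\bar V\cdot F_l(\bar U)=\nabla\cdot(\bar\psi\bar{\mathbf u})$ has mean $O(1/N)$. The total change is therefore at most

$$\big\langle-\gamma\varrho^2/C+C\varepsilon\varrho+\varepsilon Y\big\rangle+C\varepsilon^2,\tag{21}$$

where

$$Y=(V-\bar V)\cdot\bar G-\partial_t\bar V\cdot(U-\bar U)-\sum_l\partial_l\bar V\cdot[F_l(U)-F_l(\bar U)].$$

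By the symmetry of $\eta''F_l'$, the part of $Y$ linear in $U-\bar U$ is $(U-\bar U)\cdot\eta''[\bar G-\partial_t\bar U-\nabla\cdot\mathbf F(\bar U)]$. It vanishes by Eq. (4), so $|Y|\le C|f-\bar f|^2$.

At a good site $\gamma\ge1/C$, and the first two terms of Eq. (21) sum to at most $C\varepsilon^2$. At a bad site they sum to at most $C\varepsilon\le C\varepsilon|f-\bar f|^2/\delta_*^2$. The change is thus at most $C\varepsilon\mathcal H_n+C\varepsilon^2$.

Restoring $\rho$ adds at most $C\sqrt{\mathcal H_{n+1}}\,\|\rho\|\le\varepsilon\mathcal H_{n+1}+C\|\rho\|^2/\varepsilon$, by Eqs. (19) and (20) applied at $f^{n+1}$. Lemma 2 now yields

$$\mathbb E_n(\mathcal H_{n+1}+\varepsilon)\le(1+C\varepsilon)(\mathcal H_n+\varepsilon).\tag{22}$$

Initially $f^1=KW^0$, and Eq. (13) gives $|KW^0-K[W^0]|\le CL/\sqrt S=C/\sqrt L$. Since $K$ contracts the norm and changes a smooth field by $O(\varepsilon)$, we have $\mathcal H_1\le C(\mathcal E_0+1/L)$.

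By Eq. (22), $(1+C\varepsilon)^{-n}(\mathcal H_n+\varepsilon)$ is a non-negative supermartingale. Its maximal inequality gives the bound (6) with $\mathcal H_n$ in place of $\mathcal E_n$.

Finally, $\mathcal E_n\le C\mathcal H_n+C\|[W^n]-[f^n]\|^2+C/L$. By negative association the middle term has mean $O(L^{-2})$, so its sum over all rounds has mean $O(T/L)$. Markov's inequality completes the proof. ∎

### The hole and its causal cone

The flow (7) has $|\bar{\mathbf j}|\le40/3$. The depth component of $3M_i$ then differs from $4$ by at most $\sqrt5\,|\bar{\mathbf j}|/32<0.94$. Its momentum components are at most $|\bar{\mathbf j}|(1+\sqrt5\,|\bar{\mathbf j}|/128)+\frac12<17$ in modulus. The flow is therefore admissible, and so are its small perturbations.

Let $\delta U$ be the difference between another smooth solution and $\bar U$. It satisfies $\partial_t\delta U+\sum_lF_l'(\bar U)\partial_l\delta U=O(|\delta U|)$, as does any solution of the linearised equations. Let $Q=\int_{r>r_h}\delta U\cdot\eta''(\bar U)\,\delta U$. Integration by parts gives

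$$\dot Q\le CQ+\oint_\Sigma\delta U\cdot\eta''F_r'(\bar U)\,\delta U .$$

On $\Sigma$ the eigenvalues of $F_r'$ are $-4$, $-2$ and $0$, so the boundary term is non-positive. If $Q$ vanishes initially, it vanishes at all later times.

Outside $\Sigma$, radial characteristic speeds are at most $4$ in modulus. The same estimate therefore holds on $r_h<r<1/4-4t$. For $r_h\le r\le1/8$ and $t\le1/32$, a linear solution thus depends only on its initial values on $r_h\le r\le1/4$.

### Energy flux

On the annulus, irrotational linear waves have $\delta\mathbf u=\nabla\Psi$ and $\delta h=-\mathcal D\Psi$, where $\mathcal D=\partial_t+\bar{\mathbf u}\cdot\nabla$ and $\mathcal D^2\Psi=4\nabla^2\Psi$. Put $\Psi=\mathrm{Re}\,[X(r)e^{i(m\theta-\omega t)}]$ and $\tilde\omega=\omega-m\bar u_\theta/r$. Then

$$\Big(1-\frac{r_h^2}{r^2}\Big)X''+\Big(\frac1r+\frac{r_h^2}{r^3}-\frac{i\tilde\omega r_h}{r}\Big)X'+\mathcal V(r)X=0,$$

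with $\mathcal V$ analytic. The horizon is a regular singular point with exponents $0$ and $i(\omega-m\Omega_H)r_h/2$. There is hence an analytic solution with $X(r_h)=1$. We take it as the initial perturbation on $r_h\le r\le1/4$ and extend it smoothly elsewhere.

The wave energy $\frac12\delta h^2+2|\delta\mathbf u|^2+\delta h\,\bar{\mathbf u}\cdot\delta\mathbf u$ is conserved, with flux (9). The pattern rotates rigidly, so the energy in any annulus is constant and $I$ does not depend on $r$. On $\Sigma$ the two factors in Eq. (9) are $-\partial_t\Psi$ and $2(\partial_t+\Omega_H\partial_\theta)\Psi$. Integrating over $\theta$ gives $I=2\pi r_h\,\omega(m\Omega_H-\omega)$.

For the nonlinear solution of amplitude $\kappa$, the flux is $\kappa^2$ times this value, up to $O(\kappa^3)$. The integrand of Eq. (9) is Lipschitz on $\mathcal B$, so the radially averaged flux of the circuit differs from that of the solution by $O(\sqrt{\mathcal E_n}+1/N)$. Equation (10) follows from the theorem.
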